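\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cj}{\mathcal J}
\newcommand{\ct}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\trap}{\operatorname{tr-}\!\cj}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}


\begin{document}
\title[A short proof of the trapezoid rule]
{A short proof of the trapezoid rule for Gaussian rough integrals}
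\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Selk and Tindel showed that trapezoid sums converge to the rough integral
$\int y\,d\bX$ when $X$ is a Gaussian process whose covariance has finite
$\rho$-variation, $\rho<2$, and $y$ is any process controlled by $\bX$. We give a
short proof of this theorem in its full generality. We read the covariance as a
path with values in a space of functions of finite $\nu$-variation, $\nu<2$. The
variance of the quadrature error for the iterated integrals is then bounded by
applying the one-dimensional Young inequality twice. A single pathwise estimate
yields both the convergence in probability and the almost sure convergence.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

The theory of rough paths, which goes back to \cite{Lyons}, gives a meaning to
$\int y\,dX$ for signals $X$ that are too irregular for Young's integral
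\cite{Young} and are not semimartingales. Suppose that $X$ has finite
$p$-variation with $p<4$, that it comes with iterated integrals
$\bX=(X^1,X^2,X^3)$, and that $y$ is controlled by $\bX$ with derivatives
$y^1,y^2$. The integral is then the limit, along partitions
$\cp=\{0=t_0<\dots<t_N=T\}$, of the compensated sums
\begin{equation}\label{eq:comp}
\cj_0^T(y,\bX)=\sum_{k=0}^{N-1}\Big(y_{t_k}X^1_{t_kt_{k+1}}
+y^1_{t_k}X^2_{t_kt_{k+1}}+y^2_{t_k}X^3_{t_kt_{k+1}}\Big).
\end{equation}
These sums cannot be computed from samples of $X$ and $y$. One would therefore
like to replace them by the trapezoid sums
\begin{equation}\label{eq:trap}
\trap_0^T(y,X)=\sum_{k=0}^{N-1}\frac{y_{t_k}+y_{t_{k+1}}}{2}\,
(X_{t_{k+1}}-X_{t_k}).
\end{equation}

For a one-dimensional fractional Brownian motion, such sums were studied in
\cite{GNRV,NRS} when $y=f(X)$, and in \cite{LT} for controlled $y$. For $p<3$,
pathwise conditions under which uncompensated sums converge to the rough integral
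are given in \cite{PP,DKP}. The general Gaussian case was settled by Liu, Selk
and Tindel \cite{LST}, and the aim of this note is to give a simpler proof of
their result. We state it informally here. The precise version is
Theorem~\ref{thm:main} below, which covers both parts of
\cite[Theorem 3.12]{LST}.

\begin{theorem}[Liu, Selk and Tindel]
Let $X$ be a continuous centered Gaussian process with i.i.d.\ components, whose
covariance $R$ has finite 2-d $\rho$-variation for some $\rho\in[1,2)$. Let $y$ be
controlled by the lift $\bX$ of $X$. Then $\trap_0^T(y,X)$ converges in
probability to $\int_0^Ty\,d\bX$ as $|\cp|\to0$. In a H\"older setting the
convergence is almost sure along uniform partitions.
\end{theorem}

Let us compare the two proofs. Most of the work in \cite{LST} goes into moment
bounds for several sums in the second and third chaos. They are obtained from
iterated 2-d Young integrals, Hermite expansions and Malliavin integration by
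parts, with separate computations according to which coordinates coincide. The
bounds are then transferred to weighted sums, by a truncation argument for
convergence in probability and by a second, pathwise, argument for almost sure
convergence.

We estimate only the error of the trapezoid rule for the integrals which define
$X^2$ and $X^3$. This error is a multilinear form $B$ evaluated at the components
of $X$, and its variance is governed by the Hilbert--Schmidt norm of $B$. The key
observation is that the square of this norm is again a trapezoid error, now for
the vector-valued path $t\mapsto R(t,\cdot)$ and with $B$ in the role of the
product. That path has finite $\nu$-variation for some $\nu<2$. Thus one
application of Young's inequality shows that $B$ is bounded, and a second one
shows that its Hilbert--Schmidt norm is small. The traces of $B$ are handled in
the same way, and all coordinates are treated at once
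(Proposition~\ref{prop:moment}). A dyadic telescoping then bounds the weighted
sums by a norm of $y$ times a small random variable which does not involve $y$
(Proposition~\ref{prop:weighted}). Both modes of convergence follow from this
one inequality.

Several ingredients are borrowed. Comparing \eqref{eq:trap} with \eqref{eq:comp}
and sewing the difference is the strategy of \cite{LT,LST}. The dyadic telescoping
is the usual proof of the sewing lemma \cite{FP}, and the quadrature error for
$X^2$ is also the central object in \cite{PP,DKP}. Measuring the two variables of
$R$ one after the other is in the spirit of the mixed variations of \cite{FGGR},
and our duality bound for the traces is a form of the Cameron--Martin embedding in
\cite[Chapter 15]{FVbook}. Gassiat and Klose \cite{GK} also bound Gaussian iterated
integrals with 1-d Young integrals only, by means of the Poincar\'e inequality.
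They need complementary Young regularity, which that embedding provides only for
$\rho<3/2$. We have not found the double use of Young's inequality in the
literature.

Section~\ref{sec:prelim} lists the classical results that we use. Two of them, the
existence of $\bX$ and of a control for $R$, are proved in the literature with 2-d
Young integrals. They are part of the setting of \cite{LST} as well, and we take no
moment estimate from them. The proof occupies Sections~\ref{sec:two}
to~\ref{sec:conv}, and Section~\ref{sec:appl} treats fractional Brownian motion.

The letter $C$ stands for deterministic constants which may depend on $d$, on the
exponents $\nu,p,q$ and on the number $\phi(T)$ introduced below. They never
depend on a partition, on a time interval or on $y$. We write $\|\cdot\|_q$ for
the norm of $L^q(\Omega)$.

\section{Preliminary material}\label{sec:prelim}

\subsection{Elements of rough paths}

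We set $\delta f_{st}=f_t-f_s$ and $\delta g_{sut}=g_{st}-g_{su}-g_{ut}$ for
functions of one and two time variables. A control is a continuous, nonnegative,
super-additive function on $\{0\le s\le t\le T\}$ which vanishes on the diagonal.
Given an exponent $\nu\in[1,2)$ and a path $f$ in a normed space, we denote its
$\nu$-variation on an interval $I$ by
\[
[f]_I=\sup\Big\{\Big(\sum_j|\delta f_{u_ju_{j+1}}|^\nu\Big)^{1/\nu}:\ (u_j)
\text{ a partition of }I\Big\}.
\]
We use Young's inequality in the following form; see \cite{Young} and
\cite[Theorem 1.16]{LCL}.

\begin{proposition}\label{prop:young}
Let $V$ be a Banach space, and let $f:I\to V^*$ and $g:I\to V$ be Lipschitz. Then,
with a constant which depends on $\nu\in[1,2)$ only and not on $V$,
\[
\Big|\int_If_u(dg_u)\Big|\le C\Big(\sup_I|f|+[f]_I\Big)[g]_I .
\]
\end{proposition}

Let $2<p<4$. A $p$-rough path $\bX=(X^1,X^2,X^3)$ above $X:[0,T]\to\R^d$ consists
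of increments $X^n_{st}\in(\R^d)^{\otimes n}$ such that $X^1=\delta X$,
$|X^n_{st}|\le\omega_X(s,t)^{n/p}$ for a control $\omega_X$, and
\begin{equation}\label{eq:chen}
\delta X^2_{sut}=X^1_{su}\otimes X^1_{ut},\qquad
\delta X^3_{sut}=X^1_{su}\otimes X^2_{ut}+X^2_{su}\otimes X^1_{ut}.
\end{equation}
Below, $y_t$, $y^1_t$ and $y^2_t$ are linear forms on $\R^d$, $(\R^d)^{\otimes2}$
and $(\R^d)^{\otimes3}$. When a form is applied to a shorter tensor, that tensor
fills its first slots.

\begin{definition}\label{def:ctrl}
The path $y$ is controlled by $\bX$, with derivatives $y^1,y^2$ and control
$\omega$, if the remainders
\[
r^0_{st}=\delta y_{st}-y^1_sX^1_{st}-y^2_sX^2_{st},\qquad
r^1_{st}=\delta y^1_{st}-y^2_sX^1_{st},\qquad r^2_{st}=\delta y^2_{st}
\]
satisfy $|r^n_{st}|\le\omega(s,t)^{(3-n)/p}$ for $n=0,1,2$.
\end{definition}

For such a path the sums \eqref{eq:comp} converge as $|\cp|\to0$, and their limit
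is the rough integral. This is the standard application of the sewing lemma
\cite{Gub}, \cite[Chapter 4]{FH}, which also gives, with
$\bar\omega=\omega+\omega_X$,
\begin{equation}\label{eq:rough}
\Big|\int_0^Ty\,d\bX-\cj_0^T(y,\bX)\Big|\le C\sum_k\bar\omega(t_k,t_{k+1})^{4/p}.
\end{equation}

\subsection{Gaussian processes as rough paths}

From now on $X=(X^{(1)},\dots,X^{(d)})$ is a continuous centered Gaussian process
with i.i.d.\ components. Only its increments matter, so we may take $X_0=0$. We set
$R(s,t)=E[X^{(1)}_sX^{(1)}_t]$ and
$R^{st}_{uv}=E[\delta X^{(1)}_{st}\,\delta X^{(1)}_{uv}]$.

\begin{hyp}\label{hyp}
For some $\rho\in[1,2)$, the sums $\sum_{i,j}|R^{s_is_{i+1}}_{u_ju_{j+1}}|^\rho$
are bounded uniformly over all pairs of partitions $(s_i)$, $(u_j)$ of $[0,T]$.
\end{hyp}

We write $f^\cq$ for the piecewise linear interpolation of a path $f$ along a
partition $\cq$. The next statement, contained in \cite[Theorem 15.33]{FVbook},
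serves as the definition of the lift.

\begin{proposition}\label{prop:lift}
Under Hypothesis~\ref{hyp} there is a lift $\bX$ of $X$ which is almost surely a
$p$-rough path for all $p\in(2\rho,4)$. Along a sequence of deterministic
partitions $\cq$ with mesh tending to $0$, the first three iterated integrals of
$X^\cq$ over any fixed interval $[s,t]$ converge in probability to $\bX_{st}$.
\end{proposition}

Next fix $\nu\in(\rho,2)$. By \cite[Theorem 1]{FV} there is a 2-d control
$\omega_R$, that is, a continuous super-additive function of rectangles which
vanishes on degenerate ones, such that
\begin{equation}\label{eq:2d}
|R^{st}_{uv}|^\nu\le\omega_R([s,t]\times[u,v]).
\end{equation}
The same reduction is made in \cite[Remark 2.17]{LST}. By super-additivity,
\eqref{eq:2d} implies
\begin{equation}\label{eq:phi}
[R(t,\cdot)-R(s,\cdot)]_{[0,T]}^\nu\le\delta\phi_{st},\qquad 0\le s\le t\le T,
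\end{equation}
where $\phi(t)=t+\omega_R([0,t]\times[0,T])$. Our estimates only use that
\eqref{eq:phi} holds for some $\nu\in[1,2)$ and some continuous, strictly
increasing $\phi$ with $\phi(0)=0$. We fix such a pair $(\nu,\phi)$.

The H\"older setting of \cite{LST} includes the assumption that \eqref{eq:2d}
holds, for some $\nu\in[1,2)$, with a 2-d control satisfying
\begin{equation}\label{eq:holder}
\omega_R([s,t]\times[0,T])\le K(t-s).
\end{equation}
In that case \eqref{eq:phi} holds with the linear function $\phi(t)=Kt$.

\subsection{Gaussian polynomials}

Let $(\xi_\alpha)$ be finitely many independent standard normal variables. For
real coefficients $c$, Wick's formula \cite[Chapter 3]{Janson} gives
\begin{align}
\Big\|\sum_{\alpha,\beta}c_{\alpha\beta}\xi_\alpha\xi_\beta
-\sum_\alpha c_{\alpha\alpha}\Big\|_2^2
&\le2\sum_{\alpha,\beta}c_{\alpha\beta}^2,\label{eq:wick2}\\
\Big\|\sum_{\alpha,\beta,\gamma}c_{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma
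-\sum_{\alpha,\beta}(c_{\alpha\alpha\beta}+c_{\alpha\beta\alpha}
+c_{\beta\alpha\alpha})\xi_\beta\Big\|_2^2
&\le6\sum_{\alpha,\beta,\gamma}c_{\alpha\beta\gamma}^2.\label{eq:wick3}
\end{align}
These are equalities for symmetric $c$. Symmetrizing $c$ leaves the left sides
unchanged and does not increase the right sides. We also use hypercontractivity
\cite[Theorem 5.10]{Janson}: for $2\le q<\infty$, every polynomial $F$ of degree
at most $3$ in the $\xi_\alpha$ satisfies $\|F\|_q\le C\|F\|_2$, where $C$ depends
on $q$ only.

\section{The trapezoid rule}

Until Section~\ref{sec:conv} the deterministic partition $\cp$ is fixed.

\begin{notation}
We set $I_k=[t_k,t_{k+1}]$ and $[f]_k=[f]_{I_k}$, as well as
\[
\eta=\max_k\delta\phi_{t_kt_{k+1}},\qquad\kappa=\frac1\nu-\frac12>0 .
\]
When two points $s\le t$ of $\cp$ are given, $\sum_k$ runs over the cells
$I_k\subset[s,t]$. For a path $c$ we define, separately on each cell,
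\[
c^\circ_u=\tfrac12(c_{t_k}+c_{t_{k+1}})-c_u,\qquad u\in I_k .
\]
\end{notation}

An integration by parts on each cell shows that real Lipschitz paths $f,c$ satisfy
\begin{equation}\label{eq:ibp}
\int_s^tf_u\,dc_u-\sum_k\frac{f_{t_k}+f_{t_{k+1}}}2\,\delta c_{t_kt_{k+1}}
=\sum_k\int_{I_k}c^\circ_u\,df_u .
\end{equation}
Since $\nu\le2$ and $[\,\cdot\,]^\nu$ is super-additive, we also have
\begin{equation}\label{eq:l2}
\sum_k[f]_k^2\le[f]_{[s,t]}^2 .
\end{equation}

\subsection{Two deterministic inequalities}\label{sec:two}

The first lemma bounds expressions like the right side of \eqref{eq:ibp}, for
vector-valued paths and an arbitrary product. We denote by $\|\Lambda\|$ the
operator norm of a multilinear form $\Lambda$.

\begin{lemma}\label{lem:young}
Let $\Lambda_2$ be a bilinear form and $\Lambda_3$ a trilinear form on a Banach
space $V$, and let $a,b,c$ be Lipschitz paths in $V$. For $s<t$ in $\cp$, and with
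$C$ depending on $\nu$ only,
\begin{align*}
\Big|\sum_k\int_{I_k}\Lambda_2(db_u,c^\circ_u)\Big|
&\le C\|\Lambda_2\|\sum_k[b]_k[c]_k,\\
\Big|\sum_k\int_{I_k}\Lambda_3(\delta a_{su},db_u,c^\circ_u)\Big|
&\le C\|\Lambda_3\|\,[a]_{[s,t]}\sum_k[b]_k[c]_k .
\end{align*}
\end{lemma}

\begin{proof}
On $I_k$, the supremum and the variation of $c^\circ$ are at most $[c]_k$, and
those of $u\mapsto\delta a_{su}$ are at most $[a]_{[s,t]}$. Hence the $V^*$-valued
path $f_u=\Lambda_3(\delta a_{su},\,\cdot\,,c^\circ_u)$ satisfies
$\sup_{I_k}|f|+[f]_k\le3\|\Lambda_3\|[a]_{[s,t]}[c]_k$. Apply
Proposition~\ref{prop:young} on each cell. For the first inequality take
$f_u=\Lambda_2(\,\cdot\,,c^\circ_u)$.
\end{proof}

The second lemma is the familiar fact that interpolation does not increase
variation.

\begin{lemma}\label{lem:interp}
Let $f$ be a path in a normed space, and let $[u',v']$ be the smallest interval
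with endpoints in $\cq$ which contains $[u,v]$. Then
$[f^\cq]_{[u,v]}\le[f]_{[u',v']}$.
\end{lemma}

\begin{proof}
For $\theta\in(0,1)$ define $\tau_\theta$ on each cell $[w,w']$ of $\cq$ by
$\tau_\theta(w+\lambda(w'-w))=w$ if $\lambda<\theta$, and $=w'$ otherwise. This map
is nondecreasing and sends $[u,v]$ into $[u',v']$, so that
$[f\circ\tau_\theta]_{[u,v]}\le[f]_{[u',v']}$. Since
$f^\cq=\int_0^1f\circ\tau_\theta\,d\theta$, Minkowski's inequality concludes.
\end{proof}

\subsection{Upper bounds for the quadrature errors}

For $s\le t$ in $\cp$ and $n=2,3$, the error of the trapezoid rule for the
iterated integral $X^n_{st}$ is
\begin{equation}\label{eq:W}
W^n_{st}=X^n_{st}-\sum_k\frac{X^{n-1}_{st_k}+X^{n-1}_{st_{k+1}}}2
\otimes X^1_{t_kt_{k+1}} .
\end{equation}
The following proposition is the only Gaussian estimate we need.

\begin{proposition}\label{prop:moment}
For $n=2,3$, for $2\le q<\infty$ and for all $s<t$ in $\cp$,
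\[
\|W^n_{st}\|_q\le C\,\eta^\kappa\,(\delta\phi_{st})^{n/4}.
\]
\end{proposition}

\begin{proof}
We first work with $Z=X^\cq$, where $\cq$ is an arbitrary partition of $[0,T]$.
Let $\widetilde W^n$ be defined by \eqref{eq:W} with the iterated integrals of $Z$.

\step{Step 1: The errors as multilinear forms.}
Let $V$ be the finite-dimensional space of real functions which vanish at $0$ and
are affine on the cells of $\cq$, with the norm $|h|=[h]_{[0,T]}$. The components
of $Z$ are i.i.d.\ centered Gaussian vectors of $V$. Hence
$Z^{(i)}=\sum_m\xi^i_me_m$ for finitely many $e_m\in V$ and independent standard
normal variables $\xi^i_m$. We regard the covariance of $Z$ as a piecewise linear
path $z$ in $V$:
\[
z_u=\sum_me_m(u)\,e_m,\qquad\text{so that}\qquad
z_u(v)=z_v(u)=E[Z^{(1)}_uZ^{(1)}_v].
\]
Put $\ep^2=\sum_k[z]_k^2$. For $a,b,c\in V$ define
\[
B_2(b,c)=\sum_k\int_{I_k}c^\circ_u\,db_u,\qquad
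B_3(a,b,c)=\sum_k\int_{I_k}\delta a_{su}\,c^\circ_u\,db_u .
\]
Take $c=Z^{(l)}$ in \eqref{eq:ibp}, first with $f_u=\delta Z^{(j)}_{su}$ and then
with $f_u=\int_s^u\delta Z^{(i)}_{sv}\,dZ^{(j)}_v$. This identifies the coordinates
of the errors as
\[
\widetilde W^{2,jl}_{st}=B_2(Z^{(j)},Z^{(l)}),\qquad
\widetilde W^{3,ijl}_{st}=B_3(Z^{(i)},Z^{(j)},Z^{(l)}).
\]
We now apply Lemma~\ref{lem:young} a first time, to real paths and the ordinary
product. By the Cauchy--Schwarz inequality and \eqref{eq:l2} we have
$\sum_k[b]_k[c]_k\le|b|\,|c|$. Therefore, as forms on $V$,
\begin{equation}\label{eq:op}
\|B_2\|+\|B_3\|\le C .
\end{equation}

\step{Step 2: Hilbert--Schmidt norms.}
In the square $B_3(e_m,e_{m'},e_{m''})^2$, replace one factor by its definition,
and move the sums over $m,m',m''$ inside the other factor. By the definition of
$z$ we obtain
\[
\sum_{m,m',m''}B_3(e_m,e_{m'},e_{m''})^2
=\sum_k\int_{I_k}B_3(\delta z_{su},dz_u,z^\circ_u).
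\]
Likewise $\sum_{m,m'}B_2(e_m,e_{m'})^2=\sum_k\int_{I_k}B_2(dz_u,z^\circ_u)$. We
apply Lemma~\ref{lem:young} a second time, with $\Lambda_n=B_n$ and $a=b=c=z$. In
view of \eqref{eq:op}, this gives
\begin{equation}\label{eq:HS}
\sum_{m,m'}B_2(e_m,e_{m'})^2\le C\ep^2,\qquad
\sum_{m,m',m''}B_3(e_m,e_{m'},e_{m''})^2\le C\ep^2[z]_{[s,t]} .
\end{equation}

\step{Step 3: Traces.}
For $h\in V$, the function $(h^\circ)^2$ takes the same value at the two ends of
each cell. As $dh=-dh^\circ$, we get $B_2(h,h)=0$, so $B_2$ has no trace. To
compute the three traces of $B_3$, define on $I_k$
\begin{gather*}
\psi_1(u)=\frac12\sum_m\big(e_m(u)-e_m(s)\big)^2,\qquad
\psi_2(u)=\sum_m\big(e_m(u)-e_m(s)\big)e_m^\circ(u),\\
\psi_3(u)=\frac12\sum_me_m^\circ(u)^2 .
\end{gather*}
Then
\begin{align*}
L_1(h)&:=\sum_mB_3(e_m,e_m,h)=\sum_k\int_{I_k}h^\circ_u\,d\psi_1(u),\\
L_2(h)&:=\sum_mB_3(e_m,h,e_m)=\sum_k\int_{I_k}\psi_2(u)\,dh_u,\\
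L_3(h)&:=\sum_mB_3(h,e_m,e_m)=-\sum_k\int_{I_k}\delta h_{su}\,d\psi_3(u)
=\sum_k\int_{I_k}h^\circ_u\,d\psi_3(u).
\end{align*}
The last equality holds because $\delta h_{su}+h^\circ_u$ is constant on $I_k$ and
$\psi_3(t_k)=\psi_3(t_{k+1})$.

Expanding the products shows that, on $I_k$ and up to an additive constant, each
$\psi_j$ is a linear combination with universal coefficients of the functions
$u\mapsto z_u(v)$, for $v\in\{s,t_k,t_{k+1}\}$, and $u\mapsto z_u(u)$. Evaluation
at a point has norm at most $1$ on $V$, and by symmetry
$z_v(v)-z_u(u)=\delta z_{uv}(u)+\delta z_{uv}(v)$. So each of these functions has
variation at most $2[z]_k$ on $I_k$, whence $[\psi_j]_k\le C[z]_k$. Moreover
$|\psi_2(u)|=|z^\circ_u(u)-z^\circ_u(s)|\le[z]_k$ on $I_k$. By
Proposition~\ref{prop:young} and \eqref{eq:l2}, each $L\in\{L_1,L_2,L_3\}$
therefore satisfies
\begin{equation}\label{eq:L}
|L(h)|\le C\sum_k[z]_k[h]_k\le C\ep\,[h]_{[s,t]},\qquad h\in V .
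\end{equation}

This bound is also used twice. Let $g=\sum_mL(e_m)e_m\in V$, so that
$g(u)=L(z_u)$. By \eqref{eq:L} we have $|\delta g_{uv}|\le C\ep|\delta z_{uv}|$,
hence $[g]_{[s,t]}\le C\ep[z]_{[s,t]}$. Applying \eqref{eq:L} to $g$ we find
\begin{equation}\label{eq:trace}
E\big[L(Z^{(i)})^2\big]=\sum_mL(e_m)^2=L(g)\le C\ep^2[z]_{[s,t]} .
\end{equation}

\step{Step 4: Conclusion.}
We use \eqref{eq:wick2} and \eqref{eq:wick3} for the family $(\xi^i_m)$. The term
subtracted from $\widetilde W^{2,jl}_{st}$ in \eqref{eq:wick2} is zero. The term
subtracted from $\widetilde W^{3,ijl}_{st}$ in \eqref{eq:wick3} is
\[
\1_{\{i=j\}}L_1(Z^{(l)})+\1_{\{i=l\}}L_2(Z^{(j)})+\1_{\{j=l\}}L_3(Z^{(i)}).
\]
Thus \eqref{eq:HS}, \eqref{eq:trace} and hypercontractivity yield
\begin{equation}\label{eq:finite}
\|\widetilde W^2_{st}\|_q\le C\ep,\qquad
\|\widetilde W^3_{st}\|_q\le C\ep\,[z]_{[s,t]}^{1/2}.
\end{equation}

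It remains to remove $\cq$. Let $x_u=R(u,\cdot)^\cq\in V$. Lemma~\ref{lem:interp}
and \eqref{eq:phi} give $|\delta x_{uv}|^\nu\le\delta\phi_{uv}$, and so
$[x]_{[u,v]}^\nu\le\delta\phi_{uv}$. Since $z=x^\cq$, the same lemma gives
$[z]_{[u,v]}^\nu\le\delta\phi_{u'v'}$. Now let $\cq$ run through the sequence of
Proposition~\ref{prop:lift}. By continuity of $\phi$,
\[
\limsup\ep^2\le\sum_k(\delta\phi_{t_kt_{k+1}})^{2/\nu}
\le\eta^{2\kappa}\,\delta\phi_{st},\qquad
\limsup\,[z]_{[s,t]}\le(\delta\phi_{st})^{1/\nu}\le C(\delta\phi_{st})^{1/2}.
\]
As $\widetilde W^n_{st}\to W^n_{st}$ in probability, the result follows from
\eqref{eq:finite} and Fatou's lemma.
\end{proof}

\subsection{Upper bounds for weighted sums}

Fix $p\in(2\rho,4)$. For a path $y$ as in Definition~\ref{def:ctrl} and $s\le t$
in $\cp$, we set
\[
\Xi_{st}=y^1_sW^2_{st}+y^2_sW^3_{st},\qquad
M_y=|y^1_0|+|y^2_0|+\omega(0,T)^{1/p}+\omega(0,T)^{2/p}.
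\]

\begin{proposition}\label{prop:weighted}
There is a random variable $\Theta_\cp\ge0$ such that
$\|\Theta_\cp\|_q\le C\eta^\kappa$ for every finite $q\ge1$, and such that, almost
surely, every path $y$ controlled by $\bX$ satisfies
\[
\Big|\sum_{k=0}^{N-1}\Xi_{t_kt_{k+1}}\Big|\le M_y\,\Theta_\cp .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: An algebraic identity.}
Let $s\le u\le t$ be points of $\cp$. On the cells to the right of $u$, insert
$X^1_{sv}=X^1_{su}+X^1_{uv}$ and
$X^2_{sv}=X^2_{su}+X^1_{su}\otimes X^1_{uv}+X^2_{uv}$ into \eqref{eq:W}. Comparing
with \eqref{eq:chen} gives $\delta W^2_{sut}=0$ and
$\delta W^3_{sut}=X^1_{su}\otimes W^2_{ut}$. Consequently
\begin{equation}\label{eq:dXi}
-\delta\Xi_{sut}=\delta y^1_{su}W^2_{ut}+\delta y^2_{su}W^3_{ut}
-y^2_s(X^1_{su}\otimes W^2_{ut})=r^1_{su}W^2_{ut}+r^2_{su}W^3_{ut}.
\end{equation}

\step{Step 2: Dyadic telescoping.}
For $a\in[0,1]$ let $\pi(a)$ be the last point of $\cp$ at which
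$\phi\le a\,\phi(T)$. For $m\ge0$ put
\[
S_m=\sum_{0\le j<2^m}\Xi_{\pi(j2^{-m})\,\pi((j+1)2^{-m})} .
\]
Then $S_0=\Xi_{0T}$. For large $m$ every point of $\cp$ is of the form
$\pi(j2^{-m})$, because $\phi$ is strictly increasing, and then
$S_m=\sum_k\Xi_{t_kt_{k+1}}$. Let $\ct_m$ be the set of those triples
\[
(s,u,t)=\Big(\pi\big(j2^{-m}\big),\,\pi\big((j+\tfrac12)2^{-m}\big),\,
\pi\big((j+1)2^{-m}\big)\Big),\qquad0\le j<2^m,
\]
for which $s<u<t$. Since $\delta\Xi$ vanishes on the other triples,
$S_{m+1}-S_m=-\sum_{\ct_m}\delta\Xi_{sut}$. The set $\ct_m$ is deterministic, it has
at most $2^m$ elements, and its intervals $[s,t]$ do not overlap. Furthermore
$u>s$ forces $\phi(u)>j2^{-m}\phi(T)$, so that
\begin{equation}\label{eq:short}
\delta\phi_{ut}\le2^{-m}\phi(T)\qquad\text{for }(s,u,t)\in\ct_m .
\end{equation}

\step{Step 3: Separating $y$ from the noise.}
For $n=2,3$ define $\lambda_n\in(1,\infty)$ and $\Theta_{m,n}$ by
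\[
\frac1{\lambda_n}=1-\frac{4-n}p,\qquad
\Theta_{m,n}=\Big(\sum_{\ct_m}|W^n_{ut}|^{\lambda_n}\Big)^{1/\lambda_n}.
\]
Recall that $|r^{n-1}_{su}|\le\omega(s,u)^{(4-n)/p}$. By \eqref{eq:dXi}, H\"older's
inequality and the super-additivity of $\omega$,
\[
|S_{m+1}-S_m|\le\omega(0,T)^{2/p}\,\Theta_{m,2}+\omega(0,T)^{1/p}\,\Theta_{m,3}.
\]
The pathwise inequality therefore holds with
\[
\Theta_\cp=|W^2_{0T}|+|W^3_{0T}|+\sum_{m\ge0}(\Theta_{m,2}+\Theta_{m,3}).
\]
For the moments we may assume $q\ge\max(2,\lambda_2,\lambda_3)$. The triangle
inequality in $L^{q/\lambda_n}(\Omega)$, Proposition~\ref{prop:moment} and
\eqref{eq:short} give
\[
\|\Theta_{m,n}\|_q\le C\eta^\kappa\,2^{m/\lambda_n}\,2^{-mn/4}
=C\eta^\kappa\,2^{-m(4-n)(\frac1p-\frac14)} .
\]
This is summable in $m$ because $p<4$. The terms $W^n_{0T}$ are bounded by
Proposition~\ref{prop:moment}.
\end{proof}

\subsection{Convergence of the trapezoid rule}\label{sec:conv}

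We can now state and prove the theorem in its precise form.

\begin{theorem}\label{thm:main}
Let $X$ satisfy Hypothesis~\ref{hyp}, let $\bX$ be its lift, and let
$p\in(2\rho,4)$. Let $y$ be a process which is almost surely controlled by $\bX$
in the sense of Definition~\ref{def:ctrl}, with a random control $\omega$.

\smallskip\noindent\emph{(i)} Along any sequence of deterministic partitions with
$|\cp|\to0$,
\[
\trap_0^T(y,X)\longrightarrow\int_0^Ty\,d\bX\qquad\text{in probability.}
\]

\smallskip\noindent\emph{(ii)} Suppose that \eqref{eq:phi} holds with a linear
function $\phi$, as it does under \eqref{eq:holder}. Then the convergence is
almost sure along the uniform partitions $\cp_N=\{kT/N:0\le k\le N\}$.
\end{theorem}

\begin{proof}
Let $[s,t]$ be a cell of $\cp$, so that
$W^n_{st}=X^n_{st}-\frac12X^{n-1}_{st}\otimes X^1_{st}$. Substituting
$\delta y_{st}=y^1_sX^1_{st}+y^2_sX^2_{st}+r^0_{st}$ gives
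\[
y_sX^1_{st}+y^1_sX^2_{st}+y^2_sX^3_{st}-\frac{y_s+y_t}2X^1_{st}
=\Xi_{st}-\frac12r^0_{st}X^1_{st},
\]
where $|r^0_{st}X^1_{st}|\le\bar\omega(s,t)^{4/p}$. We sum over the cells and use
\eqref{eq:rough} and Proposition~\ref{prop:weighted}. The outcome is
\begin{equation}\label{eq:final}
\Big|\trap_0^T(y,X)-\int_0^Ty\,d\bX\Big|
\le M_y\,\Theta_\cp+C\,\bar\omega(0,T)\max_k\bar\omega(t_k,t_{k+1})^{4/p-1}.
\end{equation}
The last term tends to $0$ almost surely as $|\cp|\to0$, since $p<4$. The factor
$M_y$ is almost surely finite and does not depend on $\cp$. Finally $\eta\to0$ by
uniform continuity of $\phi$, so $\Theta_\cp\to0$ in probability. This proves (i).

In case (ii) we have $\eta=\phi(T)/N$. Choosing $q>1/\kappa$ gives
$E\sum_N\Theta_{\cp_N}^q<\infty$. Hence $\Theta_{\cp_N}\to0$ almost surely, and
\eqref{eq:final} proves (ii).
\end{proof}

Observe that (ii) requires no H\"older regularity of $y$, and that its exceptional
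set can be chosen independently of $y$.

\subsection{Application to fractional Brownian motion}\label{sec:appl}

Theorem~\ref{thm:main} applies to all the examples listed in \cite{LST}. Let us
check that \eqref{eq:final} also provides a rate for fractional Brownian motion
with $\frac14<H\le\frac12$. Up to an additive constant, $R(t,v)-R(s,v)$ equals
$\frac12(|v-s|^{2H}-|v-t|^{2H})$. This function of $v$ is monotone on $[0,s]$,
$[s,t]$ and $[t,T]$, and its total variation is at most $2(t-s)^{2H}$. Thus
\eqref{eq:phi} holds with $\nu=1/(2H)$ and a linear $\phi$, and
$\kappa=2H-\frac12$.

Take $p>1/H$ so close to $1/H$ that $4/p-1\ge\kappa$. Assume that
$\bar\omega(s,t)\le G\,(t-s)$ for a finite random variable $G$, as is the case for
$y=f(X)$ with $f\in C^3_b$. For every $\gamma<\kappa$, the argument used for (ii)
shows that $N^\gamma\Theta_{\cp_N}\to0$ almost surely. By \eqref{eq:final}, the
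error along $\cp_N$ is then almost surely $O(N^{-\gamma})$ for all
$\gamma<2H-\frac12$. This is the exponent obtained in \cite{NTU} for the L\'evy
area and in \cite{FR} for piecewise linear approximations of the lift.

\end{document}
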